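# Stirring any number of trapped atoms into a Laughlin puddle in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider bosons in the lowest Landau level of a harmonic trap, with a fixed repulsive contact interaction and a rotating quadrupolar deformation as the only control. For any $N$ and $\epsilon$ we construct one pulse sequence that takes every cluster of $n\le N$ atoms from its nonrotating ground state to the $\nu=1/2$ Laughlin state with fidelity at least $1-\epsilon$. Its duration and amplitude are polynomial in $N/\epsilon$. The main step is a proof that quadrupolar stirring can simulate an arbitrary translation-invariant pair interaction, of either sign, at polynomial cost.

---

Rapidly rotating atoms behave like charges in a magnetic field, and for bosons with contact repulsion the $\nu=1/2$ Laughlin state is an exact ground state. Laughlin states of two atoms have now been observed [1,2], but larger ones remain hard to make. Baur, Hazzard, and Mueller proposed driving small clusters into this state with rotating trap deformations [3]. They found fidelities above 99% for $n=2,3$ and above 98% for $n=4$. Here we prove that their simplest deformation, the quadrupole, suffices for every $n$, in polynomial time and without knowledge of the exact atom number.

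The obstacle is that the Laughlin state carries angular momentum $n(n-1)$, while a quadrupole supplies two units at a time. A single resonant pulse is therefore a process of order $n(n-1)/2$. A chain of pulses needs isolated intermediate levels, and the spectrum becomes dense as $n$ grows [3]. We never try to resolve those levels. We first use the stirring to reshape the interaction. We then use the reshaped interaction to move atoms, two at a time, along a chain of explicitly known states.

We use the lowest Landau level model of Ref. [3], in the frame rotating at the trap frequency, with $\hbar=1$ and the two-atom contact energy $U$ as the unit of energy. Wavefunctions are entire and are normalized with the measure $e^{-|z|^2}d^2z/\pi$. The orbitals are $z^l/\sqrt{l!}$, with $a_i^\dagger=z_i$ and $L=\sum_i a_i^\dagger a_i$.

A pair $e=\{i,j\}$ has relative mode $a_e=(a_i-a_j)/\sqrt2$. Let $\hat m_e=a_e^\dagger a_e/2$, and let $|m\rangle$ be the state of relative angular momentum $2m$. An operator $h$ on these states, extended by zero to odd angular momenta, defines the pair interaction $\mathcal P(h)=\sum_e h_e$. The Hamiltonian is

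$$H(t)=V+\sum_i\left[v(t)\,a_i^{\dagger2}+v(t)^*a_i^2\right],\qquad V=\mathcal P(|0\rangle\langle0|),\tag{1}$$

where the complex control $v(t)$ gives the strength and orientation of the deformation. The initial state $\Phi_n$ has all atoms in orbital 0. The target is

$$\Psi_n=D_n^2/\sqrt{Z_n},\qquad D_n=\prod_{i<j}(z_i-z_j),\qquad Z_n=\|D_n^2\|^2 .$$

**Theorem 1.** *There is a constant $C_0$ such that, for all $N\ge2$ and $0<\epsilon<1$, some piecewise constant $v(t)$ of duration and amplitude at most $(N/\epsilon)^{C_0}$ gives*

$$|\langle\Psi_n|\psi_{\rm final}\rangle|^2\ge1-\epsilon\quad\text{from }\psi_{\rm initial}=\Phi_n,\qquad\text{for every }n\le N .$$

*The waveform is drawn by an explicit random rule, which succeeds with probability at least $1-\epsilon$.*

**Theorem 2.** *Let $h$ be Hermitian and supported on $m\le M$, with $\|h\|\le1$. For any real $t$ there is a random waveform, of duration and amplitude polynomial in $N,M,|t|,1/\epsilon$, whose propagator $W$ obeys*

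$$\mathbb E\,\|(W-e^{-it\mathcal P(h)})\psi\|^2\le\epsilon$$

*for every unit vector $\psi$ with $n\le N$ and $L\le M$.*

Theorem 1 uses one recent result: *for every $n$ and $L$, the nonzero eigenvalues of $V$ are at least $\gamma=3/250$.* This is the planar bosonic bound of Seidel and Tang [5], which followed the fermionic gap proofs [6]. We use it once, and any inverse polynomial bound would do. Theorem 2 does not depend on it.

Throughout, operators act on $n\le N$ atoms, $\Pi_M$ projects onto $L\le M$, and $C,c$ denote positive constants. Note that $\|\mathcal P(h)\|\le N^2\|h\|$.

*Blocks and programs.—* A short pulse of constant $v$ squeezes all atoms equally [7], and hence squeezes every relative mode. A pulse, a wait $\theta\in[0,2\pi]$, and the opposite pulse form a *block* $e^{-i\theta V_\zeta}$, where

$$V_\zeta=\mathcal P(|\zeta\rangle\langle\zeta|),\qquad|\zeta\rangle=\sqrt\kappa\sum_m c_m\zeta^m|m\rangle,\qquad\kappa=\sqrt{1-|\zeta|^2},$$

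$$c_m^2=4^{-m}\binom{2m}{m},\qquad\frac1{2\sqrt{m+1}}\le c_m^2\le\frac1{\sqrt{m+1}} .\tag{2}$$

Any $|\zeta|<1$ is reached with pulse area at most $\ln(2/\kappa)$. Leaving $V$ on during two pulses of length $\tau_p$ changes a block by at most $2N^2\tau_p$ in norm. Polynomially many blocks with polynomial $1/\kappa$ can therefore be realized by Eq. (1) with polynomial duration and amplitude.

A *program* is a random sequence of blocks, with product $W$. Its *cost* is the larger of the number of blocks and the largest $1/\kappa$. As in randomized Hamiltonian simulation [8], it suffices to control the mean $\overline W$. This is a contraction, and it multiplies when independent programs are concatenated. For a unitary $\mathcal U$ and a unit vector $\psi$,

$$\mathbb E\|(W-\mathcal U)\psi\|^2=2-2\,{\rm Re}\langle\mathcal U\psi|\overline W\psi\rangle\le2\|(\overline W-\mathcal U)\psi\| .\tag{3}$$

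An operator has *bandwidth* $w$ if it changes $L$ by at most $w$. We call a Hermitian $H$ *available* if two conditions hold.

1. Its norm and bandwidth are polynomial in $N$ and in the parameters that define it.
2. For all $M$, $\epsilon$, and $t$ of either sign, some program achieves $\|(\overline W-e^{-itH})\Pi_M\|\le\epsilon$, at a cost polynomial in those parameters and in $M,|t|,1/\epsilon$.

A general operator is available if its real and imaginary Hermitian parts are.

Suppose that $\mathcal U$ is generated by a time-dependent Hamiltonian of bandwidth $w$ with $\int\|H\|dt\le A$. The first $k$ orders of the Dyson series raise $L$ by at most $kw$, so

$$\|(1-\Pi_{M+kw})\,\mathcal U\,\Pi_M\|\le2^{-k}\qquad(k\ge6A).\tag{4}$$

If $\mathcal U=\mathcal U_J\cdots\mathcal U_1$ is cut into $J$ time intervals, telescoping then gives

$$\|(\overline W_J\cdots\overline W_1-\mathcal U)\Pi_M\|\le\sum_j\|(\overline W_j-\mathcal U_j)\Pi_{M+kw}\|+2^{1-k}J .\tag{5}$$

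**Lemma 1.** *Commutators of available operators are available. So are linear combinations with polynomially many terms and polynomially bounded coefficients. If $X$ and $K$ are available, $K$ is Hermitian, and $[K,L]=0$, then $t_0^{-1}\int_0^{t_0}e^{itK}Xe^{-itK}dt$ is available for polynomial $t_0$.*

*Proof.* It suffices to treat Hermitian parts. All operators have polynomial norm, so the Trotter and group commutator formulas [9] reach any accuracy with polynomially many factors. Equation (5) replaces each factor by a program. For the last claim, approximate the integral in norm by a Riemann sum. The exponential of each term is a product of three exponentials of available operators. ∎

We nest these rules only to a fixed depth, so all exponents remain bounded.

*Reversing the interaction.—* Every $V_\zeta$ is positive, whereas commutators require both signs. Strong squeezing supplies the other sign. An atom then rarely interacts with two others at once, so $V_\zeta$ acts almost as a projector, and a wait of $2\pi-\eta$ imitates a wait of $-\eta$. Define

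$$s_\Delta=\sum_mc_mc_{m+\Delta}|m+\Delta\rangle\langle m|,\qquad T_\Delta=\mathcal P(s_\Delta).$$

**Lemma 2.** *$T_\Delta$ is available for every integer $\Delta\ge1$.*

*Proof.* Let $P_e$ be $|\zeta\rangle\langle\zeta|$ on pair $e$. We first show that

$$\|P_e\Pi_M\|^2\le\kappa(M+1),\qquad\|P_eP_{e'}\Pi_M\|\le C\kappa(M+1)\quad(e\ne e').\tag{6}$$

The first bound follows from the expansion of $|\zeta\rangle$. For the second, take a unit $\psi$ with $L\le M$ and write $P_{e'}\psi=|\zeta\rangle_{e'}\otimes\chi$. Here $\|\chi\|^2\le\kappa(M+1)$, and $\chi$ contains at most $M$ quanta. If the pairs are disjoint, apply the first bound again.

If they share an atom, use the quadrature in which $|\zeta\rangle$ is a narrow real Gaussian $\xi(x)$, with $\|\xi\|_1^2\le4\kappa$. The two relative coordinates of the three atoms can be chosen as $(x_{e'},y)$ or as $(x_e,y')$, with $x_{e'}=\pm x_e/2\pm\sqrt3\,y'/2$. Regard $\chi$ as a vector-valued function of $y$. Then

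$$\sup_y\|\chi(y)\|^2\le\|\chi\|\,\|\partial_y\chi\|\le\sqrt{2M+1}\,\|\chi\|^2 .$$

Minkowski's inequality for the integral over $x_e$ gives

$$\|P_eP_{e'}\psi\|\le(2/\sqrt3)^{1/2}\,\|\xi\|_1\sup_y\|\chi(y)\|,$$

which proves Eq. (6).

Now put $r_\theta(x)=e^{-i\theta x}-1-(e^{-i\theta}-1)x$. It vanishes at $0$ and $1$, and $|r_\theta''|\le4\pi^2$, so $|r_\theta(x)|\le2\pi^2|x(x-1)|$. Also,

$$\|V_\zeta^{1/2}\psi\|^2=\sum_e\|P_e\psi\|^2,\qquad\|V_\zeta^{1/2}(V_\zeta-1)\psi\|^2=\sum_e\Big\|\sum_{e'\ne e}P_eP_{e'}\psi\Big\|^2 .$$

Equation (6) therefore yields

$$\|\Pi_Mr_\theta(V_\zeta)\Pi_M\|\le2\pi^2\|V_\zeta^{1/2}\Pi_M\|\,\|V_\zeta^{1/2}(V_\zeta-1)\Pi_M\|\le{\rm poly}(N,M)\,\kappa^{3/2}.\tag{7}$$

Consider the following one-block program. Fix $\kappa$ and a phase $\varphi$, and set $\eta=\kappa^{1/4}$. Draw $\vartheta=\arg\zeta$ uniformly. Take $\theta=\eta$ with probability $[1+\cos(\vartheta\Delta-\varphi)]/2$, and $\theta=2\pi-\eta$ otherwise. Then

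$$\overline W=1+\int_0^{2\pi}\frac{d\vartheta}{2\pi}\left[\cos\eta-1-i\sin\eta\,\cos(\vartheta\Delta-\varphi)\right]V_\zeta+\mathbb E\,r_\theta(V_\zeta).$$

Changing $\vartheta$ conjugates $V_\zeta$ by $e^{i\vartheta L/2}$, and the probabilities contain only the harmonics $0,\pm\Delta$. The last term thus changes $L$ only by $0$ or $\pm2\Delta$. Its action on $\Pi_M$ is bounded by Eq. (7) with cutoff $M+2\Delta$.

Evaluate the integral using $1-|\zeta|^j\le j\kappa^2$. With $\tau=\kappa\eta/2$ and $H_\varphi=e^{i\varphi}T_\Delta+e^{-i\varphi}T_\Delta^\dagger$, we obtain

$$\|(\overline W-e^{-i\tau H_\varphi})\Pi_M\|\le{\rm poly}(N,M,\Delta)\,\tau^{6/5}.$$

Repeat the block $t/\tau$ times. The cutoff needed in Eq. (5) grows only logarithmically with $1/\tau$, so the total error is a polynomial times $\tau^{1/5}$, up to logarithms. The shift $\varphi\to\varphi+\pi$ gives the opposite sign. ∎

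*Synthesizing a pair interaction.—* Commutators of pair interactions generally contain three-body terms. We suppress them by passing through states in which one pair has been sent far out. Its two atoms then lie on opposite sides of the cluster, and every other atom is at half their separation from each.

**Lemma 3.** *Let $1\le M<\Delta$, and let $x=\sum_mx_m|m+\Delta\rangle\langle m|$ with $|x_m|\le1$. For distinct pairs $e,e'$, put $\sigma=1/4$ if they share an atom and $\sigma=0$ otherwise. For each fixed $j$,*

$$\|(\hat m_{e'}-\sigma\Delta)^j\,x_e\Pi_M\|\le C_j(M\Delta)^{j/2}.\tag{8}$$

*If also $\Delta'\ge\Delta/2$, then*

$$\big\|\big([T_{\Delta'}^\dagger,\mathcal P(x)]-\mathcal P(s_{\Delta'}^\dagger x)\big)\Pi_M\big\|\le C_jN^4(M/\Delta)^j.\tag{9}$$

*Proof.* After $x_e$ acts, mode $a_e$ holds between $2\Delta$ and $2\Delta+M$ quanta, and the modes orthogonal to it hold at most $M$. This proves Eq. (8) for disjoint pairs. For overlapping pairs, $a_{e'}=\pm a_e/2+\sqrt3\,a_\perp/2$ with $a_\perp$ orthogonal to $a_e$, so

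$$2\hat m_{e'}-\tfrac\Delta2=\tfrac14(a_e^\dagger a_e-2\Delta)+\tfrac34a_\perp^\dagger a_\perp\pm\tfrac{\sqrt3}4(a_e^\dagger a_\perp+a_\perp^\dagger a_e).$$

Each application changes the two occupations by at most one. On the states reached in $j$ applications, the norm of this operator is at most $C_j\sqrt{M\Delta}$.

For Eq. (9), note that $T_{\Delta'}^\dagger\Pi_M=0$. The equal-pair terms of $T_{\Delta'}^\dagger\mathcal P(x)$ sum to $\mathcal P(s_{\Delta'}^\dagger x)$. Each other term requires $\hat m_{e'}\ge\Delta/2$, and is bounded by Eq. (8) of order $2j$. ∎

This gives smooth pseudopotentials of either sign.

**Lemma 4.** *Let $Q$ be a real polynomial of degree at most 17, and let $f(m)=c_m^2Q(m)$, regarded as a diagonal operator. For any $M$ and $\delta>0$ there is an available Hermitian $K$, commuting with $L$, with $\|(K-\mathcal P(f))\Pi_M\|\le\delta$. The cost is polynomial in $1/\delta$, $M$, and the largest coefficient $\|Q\|$.*

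*Proof.* For an integer $\Gamma>M^2$, the operator $K_\Gamma=[T_\Gamma^\dagger,T_\Gamma]$ is available and commutes with $L$. By Eq. (9), it approximates the pseudopotential $c_m^2c_{m+\Gamma}^2$ on $\Pi_M$, with error $C_jN^4\Gamma^{-j/2}$ for any fixed $j$.

Write $u(y)=c_y^2$ and $\nabla u(y)=u(y)-u(y+1)$, and let $(y)_i$ be the rising factorial. Since $u(y+1)/u(y)=(y+\frac12)/(y+1)$, induction gives, for $0\le i\le17$,

$$\nabla^iu(y)=\frac{(\frac12)_i\,u(y)}{(y+1)_i}=(\tfrac12)_i\,w(y)\,(y+i+1)_{17-i},\qquad w(y)=\frac{u(y)}{(y+1)_{17}} .$$

The final factors are monic polynomials of every degree from 0 to 17. Setting $y=m+\Gamma$ and solving the resulting triangular system gives

$$Q(m)\,\frac{w(m+\Gamma)}{w(\Gamma)}=\sum_{i=0}^{17}\alpha_i\,c^2_{m+\Gamma+i},\qquad|\alpha_i|\le\|Q\|\,\Gamma^{C},$$

with real $\alpha_i$. Moreover, $w(m+\Gamma)/w(\Gamma)=1+O(m/\Gamma)$. Take $K=\sum_i\alpha_iK_{\Gamma+i}$ and $j\ge2C+2$. The total error is at most ${\rm poly}(N,M)\|Q\|/\Gamma$, so a polynomial $\Gamma$ suffices. ∎

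*Proof of Theorem 2.* We first isolate a single matrix element $|q\rangle\langle p|$, with $p,q\le M$. Take $\Delta\ge2M$ and

$$Q(m)=\Big(\frac m\Delta\Big)^8\Big(\frac m\Delta-\frac14\Big)^8(m-\Delta-p).$$

The first two factors make $f=c_m^2Q$ nearly invisible to all pairs except the distant one. The last factor makes one transition of that pair resonant. Precisely,

$$|f(m)|\le C\Delta\,|m/\Delta-\sigma|^8\qquad(m\le3\Delta,\ \ \sigma=0,\tfrac14),$$

$$f(p+\Delta)=0,\qquad|f(m+\Delta)|\ge c\,\Delta^{-1/2}\qquad(m\le M,\ m\ne p).$$

Choose $K$ from Lemma 4, with cutoff $3\Delta$ and accuracy $\Delta^{-3}$. In the following estimates, $O(\cdot)$ hides polynomials in $N$ and $M$ only. For a unit $\psi$ with $L\le M$, put $\psi_m=\mathcal P(|m+\Delta\rangle\langle m|)\psi$. The upper bound on $f$ and Eq. (8) with $j=8$ give

$$K\psi=O(\Delta^{-3}),\qquad K\psi_m=f(m+\Delta)\,\psi_m+O(\Delta^{-3}).$$

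By Lemma 1, $X=\Delta^{-2}\int_0^{\Delta^2}e^{itK}T_\Delta e^{-itK}dt$ is available. It satisfies

$$X\psi=\sum_{m\le M}c_mc_{m+\Delta}\Big[\Delta^{-2}\!\int_0^{\Delta^2}\!e^{itf(m+\Delta)}dt\Big]\psi_m+O(\Delta^{-1})=c_pc_{p+\Delta}\,\psi_p+O(\Delta^{-1}),$$

because the bracket is $O(\Delta^{-3/2})$ for $m\ne p$.

We now bring the pair back. Set $\Delta'=\Delta+p-q$ and

$$X_{qp}=\frac{[T_{\Delta'}^\dagger,X]}{c_pc_qc_{p+\Delta}^2}.$$

This operator is available and changes $L$ by exactly $2(q-p)$. Using $T_{\Delta'}^\dagger\Pi_M=0$ and Eqs. (2) and (9), we find

$$\big\|\big(X_{qp}-\mathcal P(|q\rangle\langle p|)\big)\Pi_M\big\|=O(\Delta^{-1/2}).\tag{10}$$

Given $h$, let $M'=M+2kM$, and construct the $X_{qp}$ with cutoff $M'+2M$. The extra $2M$ makes Eq. (10) valid for the adjoints on $\Pi_{M'}$ as well. The Hermitian part $H'$ of $\sum h_{qp}X_{qp}$ is available, and $\|(H'-\mathcal P(h))\Pi_{M'}\|\le\delta$ for a polynomial $\Delta$. Duhamel's formula and Eq. (4), applied to $\mathcal P(h)$ with $k\ge6N^2|t|$, give

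$$\|(e^{-itH'}-e^{-it\mathcal P(h)})\Pi_M\|\le|t|\left[\delta+2^{-k}(\|H'\|+N^2)\right].$$

Since $\|H'\|$ grows only polynomially with $k$, a polynomial $k$ makes this small. Thus $\mathcal P(h)$ is available, and Eq. (3) finishes the proof. ∎

*Moving atoms two at a time.—* We now dismantle both $\Phi_n$ and $\Psi_n$ into the same set of distant pairs. Running the first process forward and the second backward connects the two states.

For a symmetric two-atom state $\mu$, define

$$b^\dagger(\mu)\psi=\binom n2^{1/2}{\rm Sym}(\mu\otimes\psi),$$

where $n$ is the final atom number and Sym is the symmetrizing projector. Its norm is at most $N\|\mu\|$. Write $b_m^\dagger=b^\dagger(\mu_m)$, where $\mu_m\propto(z_1-z_2)^{2m}$ is normalized. Each atom of $\mu_m$ has a diagonal density matrix $\rho$, with binomial weights $4^{-m}\binom{2m}l\le c_m^2$.

Fix a large integer $R\ge N^2$. For $2\le k\le N$, *ring $k$* consists of the orbitals with $|l-kR|<R/2$. Let $\beta_k$ create the normalized restriction of $\mu_{kR}$ to ring $k$. Chebyshev's inequality gives $\|\beta_k-b^\dagger_{kR}\|\le{\rm poly}(N)R^{-1/2}$. For a set $S$ of rings, put $F_S=\prod_{k\in S}\beta_k$.

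A *core* is a vector with $L\le N^2$ and norm at most ${\rm poly}(N)$. It has no atoms in any ring. We write $\simeq$ for equality up to ${\rm poly}(N)R^{-1/4}$ in norm.

**Lemma 5.** *Let $S\subset\{k+1,\dots,N\}$ and $m_*\le2N$. Let $h$ be supported on $|0\rangle,|m_*\rangle,|kR\rangle$, with $\|h\|\le{\rm poly}(N)$. For a core $\psi$ and $j=0,1,2$,*

$$\mathcal P(h)F_S\beta_k^j\psi\simeq F_S\left[\beta_k^j\,\mathcal P(h)\psi+j\,\beta_k^{j-1}b^\dagger(h\mu_{kR})\psi\right].\tag{11}$$

*On the right, $b_{kR}^\dagger$ may be replaced by $\beta_k$.*

*Proof.* The partial trace of any relative projector $|m\rangle\langle m|$ over one atom is twice the identity. Indeed, translation invariance makes it a constant, and on orbital 0 it equals $\sum_l\binom l{2m}2^{-l}=2$.

Take one atom from $\mu_{k'R}$ and one from an arbitrary unit vector. The probability that their relative state lies in the support of $h$ is then at most $6\|\rho\|\le6R^{-1/2}$. These mixed pairs make up the whole difference between $[\mathcal P(h),b^\dagger_{k'R}]$ and $b^\dagger(h\mu_{k'R})$. Hence, in operator norm,

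$$[\mathcal P(h),\beta_{k'}]\simeq b^\dagger(h\mu_{k'R}),\tag{12}$$

and the right side vanishes for $k'\in S$.

Commute $\mathcal P(h)$ through the factors one at a time. We must check that the remaining factors do not amplify the errors exponentially. Fock space factorizes over the rings. On a ring holding $i$ atoms, $\beta_{k'}$ has norm at most $\binom{i+2}2^{1/2}$, and on an empty ring it is an isometry. Each error vector has at most two atoms in the rings of $S$ that are still to be filled, so those factors together increase its norm by at most 3. The factors $\beta_k$ contribute at most $N^2$. The same argument permits the stated replacement. ∎

We apply steps $k=N,N-1,\dots,2$, where step $k$ has the pair Hamiltonian

$$H_k(t)=\Lambda H_0+G+\lambda(t)\,\hat n_k,\qquad\Lambda=R^{1/8},\tag{13}$$

$$G=\mathcal P\big(|kR\rangle\langle m_*|+|m_*\rangle\langle kR|\big),\qquad\hat n_k=\mathcal P(|kR\rangle\langle kR|).$$

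Before step $k$, the ideal state consists of a core of $j\le k$ atoms and one pair in each ring of some $S\subset\{k+1,\dots,N\}$. The step should move a pair into ring $k$ if $j=k$, and do nothing if $j<k$. All relations $\simeq$ below follow from Lemma 5.

For the condensate, choose $m_*=0$ and $H_0=V+(2k-3)\hat n_k$. Put $g_j=\binom j2^{1/2}$, and omit terms with a negative atom number. We have

$$V\Phi_j=\binom j2\Phi_j,\qquad b_0\Phi_j=g_j\Phi_{j-2},\qquad b_0^\dagger\Phi_{j-2}=g_j\Phi_j .$$

If $j=k$, the orthonormal vectors $A=F_S\Phi_k$ and $B=F_S\beta_k\Phi_{k-2}$ both satisfy $H_0\simeq E=\binom k2$. With $g=g_k$,

$$GA\simeq gB,\qquad GB\simeq gA+\chi,\qquad\chi=g_{k-2}F_S\beta_k^2\Phi_{k-4},\qquad(H_0-E)\chi\simeq4\chi .$$

The emission of a second pair is thus off resonance. If $j<k$, then $A=F_S\Phi_j$ has $E=\binom j2$, and

$$GA\simeq\chi=g_jF_S\beta_k\Phi_{j-2},\qquad(H_0-E)\chi\simeq2(k-j)\chi .$$

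For a smaller core, even the first emission is off resonance.

For the Laughlin state, choose $m_*=2k-3$, $H_0=V$, and $E=0$. The largest total degree of $D_k^2$ in two of its variables $w_1,w_2$ is $4k-6=2m_*$. The part of that degree is

$$D_{k-2}^2\,(w_1w_2)^{2k-4}(w_1-w_2)^2,\tag{14}$$

an instance of the known product rule for Laughlin states [10]. A pair with relative angular momentum $2m_*$ therefore has no center-of-mass angular momentum, and it leaves exactly $\Psi_{k-2}$ behind:

$$b_{m_*}\Psi_k=g\,\Psi_{k-2},\qquad G\Psi_k=g\,b_{kR}^\dagger\Psi_{k-2},\qquad G\Psi_j=0\quad(j<k),$$

for some $g>0$. In particular, $G$, $H_0$, and $\hat n_k$ all annihilate $F_S\Psi_j$ up to $\simeq$ when $j<k$.

For $j=k$, put $A=F_S\Psi_k$ and $B=F_S\beta_k\Psi_{k-2}$. Then $H_0A\simeq H_0B\simeq0$, and

$$GA\simeq gB,\qquad GB\simeq F_S\,b_{m_*}^\dagger\Psi_{k-2}=gA+F_S\chi_0,$$

where $\chi_0\perp\Psi_k$ has $L=k(k-1)$ and $\|\chi_0\|\le N$. Every zero mode of $V$ is divisible by $D_k^2$, so $\Psi_k$ is the only one with this angular momentum. The gap bound gives $\chi_0=V\chi_1$, where $\chi_1$ has the same $L$ and $\|\chi_1\|\le N/\gamma$. Thus $F_S\chi_0\simeq H_0F_S\chi_1$.

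In each case the large term $\Lambda H_0$ confines the motion to one or two states, by the usual Zeno mechanism [11]. To make this quantitative, let $Y$ be the isometry with columns $A,B$, or with the single column $A$ when $j<k$. Since $\hat n_kA\simeq0$ and $\hat n_kB\simeq B$, we have shown that

$$(H_0-E)Y\simeq0,\qquad(G+\lambda\hat n_k)Y\simeq Yh_\lambda+(H_0-E)Y',$$

where the second error carries a factor $1+|\lambda|$. Here $Y'$ is independent of time, $\|Y'\|\le{\rm poly}(N)$, and

$$h_\lambda=\begin{pmatrix}0&g\\g&\lambda\end{pmatrix}\quad(j=k),\qquad h_\lambda=0\quad(j<k).$$

For $\tilde Y=Y-Y'/\Lambda$, the term $(H_0-E)Y'$ cancels, leaving

$$\|(H_k-\Lambda E)\tilde Y-\tilde Yh_\lambda\|\le{\rm poly}(N)(1+|\lambda|)\left(\Lambda R^{-1/4}+\Lambda^{-1}\right).$$

Let the step last a time $t_s$, with $|\lambda|\le\lambda_0$. By Duhamel's formula, it acts on the range of $Y$ as the evolution under $h_\lambda$, up to a phase and an error

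$${\rm poly}(N)\,(1+t_s)(1+\lambda_0)\,R^{-1/8}.\tag{15}$$

*Strength of the coupling.—* It remains to show that the Laughlin matrix element $g$ is not exponentially small. Related one-particle overlaps for fermions have been observed numerically to decay as powers [12].

**Lemma 6.** *For the Laughlin step, $g^2\ge c\,k^{-7/2}$.*

*Proof.* Set $w_1=-w_2=u/\sqrt2$ in Eq. (14), and project onto $u^{4k-6}/\sqrt{(4k-6)!}$. This gives

$$g^2=\binom k2\,4^{5-2k}\,(4k-6)!\,\frac{Z_{k-2}}{Z_k}.\tag{16}$$

Let $\langle\cdot\rangle$ be the average over positions in the state $\Psi_j$. Homogeneity gives $\langle|z_1|^2\rangle=j$. The function $q(z)=j^{-1}e^{(1-1/j)|z|^2}$ has Gaussian integral one, so

$$\frac{Z_{j-1}}{Z_j}=\Big\langle q(z_1)\prod_{i>1}|z_1-z_i|^{-4}\Big\rangle .$$

Jensen's inequality and permutation symmetry imply

$$\ln\frac{Z_{j-1}}{Z_j}\ge j-1-\ln j-\frac2j\big\langle\ln|D_j|^4\big\rangle .$$

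Hadamard's inequality, applied to the matrix $z_i^l/\sqrt{2^l\,l!}$ with $0\le l<j$, gives

$$|D_j|^4\le e^{\sum_i|z_i|^2}\prod_{l<j}(2^l\,l!)^2 .$$

Using $\sum_{l<j}\ln l!=\frac12j^2\ln j-\frac34j^2+O(j)$, we obtain

$$\ln\frac{Z_{j-1}}{Z_j}\ge2j-2j\ln(2j)-\ln j-C .$$

By Stirling's formula, $Z_{j-1}/Z_j\ge c\,j^{-5/2}/(2j-2)!$. Applying this for $j=k$ and $j=k-1$ in Eq. (16) gives

$$g^2\ge c\,k^{-3}\,4^{-2k}\binom{4k-6}{2k-2}\ge c'k^{-7/2}.\qquad∎$$

*Proof of Theorem 1.* In every active step, $cN^{-7/4}\le g\le N$. Sweep $\lambda$ linearly from $\lambda_0$ to $-\lambda_0$. The lower eigenvector of $h_\lambda$ starts within $O(g/\lambda_0)$ of $A$ and ends within $O(g/\lambda_0)$ of $B$, and the gap is at least $2g$. The adiabatic theorem [13] bounds the remaining error by

$$C\left(\frac{\lambda_0}{t_sg^2}+\frac{\lambda_0^2}{t_sg^3}\right).$$

Choose $\lambda_0$, then $t_s$, and finally $R$ in Eq. (15), as sufficiently large fixed powers of $N/\epsilon$. The error per step is then any prescribed inverse power of $N/\epsilon$. Errors from different steps add, by unitarity.

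Let $\mathcal U_\Phi$ and $\mathcal U_\Psi$ be the two complete evolutions. Neither depends on $n$. For a cluster of $n\le N$ atoms, the active steps are those in $S_n=\{n,n-2,\dots\}\cap[2,N]$. Up to phases and the above errors,

$$\mathcal U_\Phi\Phi_n=F_{S_n}\Phi_{n\bmod2},\qquad\mathcal U_\Psi\Psi_n=F_{S_n}\Psi_{n\bmod2}.$$

The right sides coincide, since $\Phi_0=\Psi_0$ and $\Phi_1=\Psi_1$. Hence $\mathcal U_\Psi^\dagger\mathcal U_\Phi$ takes $\Phi_n$ to $\Psi_n$.

Replace each sweep by polynomially many constant pieces. Each piece is a pair interaction of polynomial norm supported on $m\le NR$, and the proof of Theorem 2 shows it to be available with either sign. Equations (3) and (5) then give one program of polynomial cost whose mean infidelity is at most $\epsilon^2/N$ for each $n$. This includes the error from finite pulse lengths. By Markov's inequality and a union bound, with probability at least $1-\epsilon$ a draw has fidelity at least $1-\epsilon$ for all $n\le N$ at once. ∎

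*Summary.—* A rotating quadrupole and a fixed contact repulsion can simulate arbitrary translation-invariant pair interactions with polynomial overhead. They can consequently take a condensate of any size to the Laughlin state in polynomial time. The waveform requires no calculation of the many-body spectrum. It also serves all atom numbers up to $N$, so an array of clusters need not be filtered to a common size.

We compare this with earlier proposals. Schemes based on trap deformations alone were studied numerically for a few atoms, using resonant pulses [3] or adiabatic ramps [4,14]. Other schemes add a control: a ring-shaped trap [15], light-assisted spin flips [16], or flux insertion with particle injection [17]. The recent proposal of Ref. [18] uses a reservoir in a second internal state and Laguerre–Gauss beams. It likewise needs no exact initial atom number, and was simulated for up to eight atoms. To our knowledge, none of these works proves a bound on the preparation time for general $n$.

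Growing the droplet in stages follows the idea of Ref. [17]. The closest precedent for Theorem 2 is the use of modulated anisotropic interactions to generate new pseudopotentials [19]. The sign reversal, the use of a distant pair to remove three-body terms, and the pair-by-pair path are what give the polynomial bounds here.

Our result concerns scaling within the model (1), and does not shorten the few-atom protocols above. The exponent $C_0$ is large, and we have not optimized it. The pulses are strong compared with $U$, unlike those of Ref. [3], and the lowest Landau level description requires a harmonic trap whose frequency is higher still. Whether weak quadrupolar pulses can also work in polynomial time remains open. It would also be interesting to find a similar chain of states ending at the Moore–Read state, whose parent Hamiltonian is now known to be gapped [5].

---

[1] J. Léonard *et al.*, Nature **619**, 495 (2023).

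[2] P. Lunt *et al.*, Phys. Rev. Lett. **133**, 253401 (2024).

[3] S. K. Baur, K. R. A. Hazzard, and E. J. Mueller, arXiv:0806.1517 (2008).

[4] M. Popp, B. Paredes, and J. I. Cirac, Phys. Rev. A **70**, 053612 (2004).

[5] A. Seidel and X. Tang, arXiv:2612.41373 (2026). The bosonic Laughlin bound is Eq. (29) in Sec. I F, read with their Eqs. (15), (16), and (24). Its proof is in the public releases cited there.

[6] OpenAI, *A Fock-space inequality and the Laughlin spectral gap*, preprint (2026); M. G. Scheer and E. Khalaf, arXiv:2610.18854.

[7] R. J. Fletcher *et al.*, Science **372**, 1318 (2021).

[8] E. Campbell, Phys. Rev. Lett. **123**, 070503 (2019); C.-F. Chen, H.-Y. Huang, R. Kueng, and J. A. Tropp, PRX Quantum **2**, 040305 (2021).

[9] S. Lloyd, Phys. Rev. Lett. **75**, 346 (1995); Science **273**, 1073 (1996).

[10] B. A. Bernevig and N. Regnault, Phys. Rev. Lett. **103**, 206801 (2009).

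[11] P. Facchi and S. Pascazio, Phys. Rev. Lett. **89**, 080401 (2002).

[12] J. M. Zhang and Y. Liu, arXiv:2606.05502.

[13] S. Jansen, M.-B. Ruskai, and R. Seiler, J. Math. Phys. **48**, 102111 (2007).

[14] B. Andrade, V. Kasper, M. Lewenstein, C. Weitenberg, and T. Graß, Phys. Rev. A **103**, 063325 (2021).

[15] M. Roncaglia, M. Rizzi, and J. Dalibard, Sci. Rep. **1**, 43 (2011).

[16] J. Zhang, J. Beugnon, and S. Nascimbene, Phys. Rev. A **94**, 043610 (2016).

[17] F. Grusdt, F. Letscher, M. Hafezi, and M. Fleischhauer, Phys. Rev. Lett. **113**, 155301 (2014).

[18] A. Tabarelli de Fatis, C. Weitenberg, A. Schnell, A. Eckardt, and I. Carusotto, arXiv:2606.15951.

[19] C. H. Lee, W. W. Ho, B. Yang, J. Gong, and Z. Papić, Phys. Rev. Lett. **121**, 237401 (2018).
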